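# Finite-time blow-up for the defocusing higher-order heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $u_t+(-\Delta)^\alpha u+|u|^{p-1}u=0$ has real solutions with smooth compactly supported data that blow up in finite time, in all sufficiently high dimensions. This holds for every $\alpha>1$ and every $p>1$ that is not an odd integer. For integer $\alpha\ge3$ it holds for every $p>1$, and in that case the stationary equation also has unbounded finite-energy solutions.

## 1. Introduction

Let $f(u)=|u|^{p-1}u$ with $p>1$, and consider
$$u_t+(-\Delta)^\alpha u+f(u)=0,\qquad u(0)=u_0,\qquad x\in\mathbb R^n. \tag{1}$$
Miao, Yuan and Zhang [1, Lemma 2.1] proved, for every $\alpha>0$, that the kernel of $S(t)=e^{-t(-\Delta)^\alpha}$ satisfies
$$|K_t(x)|\le C_{n,\alpha}\,t^{-n/2\alpha}(1+t^{-1/2\alpha}|x|)^{-n-2\alpha}. \tag{2}$$
By contraction, each $u_0\in L^1\cap C_0$ therefore has a maximal solution in $C([0,T^*);L^1\cap C_0)$. If $T^*<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T^*$.

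**Previous results.** Equation (1) is the gradient flow of a convex energy. For $\alpha\le1$ the maximum principle gives $T^*=\infty$. For $\alpha>1$, global regularity is known for small data, and for large data under upper bounds on $p$ that tend to $1$ as $n\to\infty$ [1, 3, 4]. See [5] for the use of monotonicity to pass the energy-critical exponent in related equations.

Galaktionov [2, §1.3] lists three supercritical defocusing regularity problems as open analogues of the Navier–Stokes problem: the Schrödinger equation, equation (1) with integer $\alpha\ge2$, and the wave equation. Blow-up for the first was proved by Merle, Raphaël, Rodnianski and Szeftel [6]. Blow-up for the real scalar wave equation was proved in 2026 by Cadiot, Ionescu and Palasek and by Shao, Wei and Zhang (see [7]). To my knowledge, no blow-up solution of (1) was known for any $\alpha,p,n$.

There is a parallel question for $(-\Delta)^mu+f(u)=F$. Solutions are regular for $m=1$ and, by Tomi [8], for $m=2$. For $m\ge3$ the known results require growth restrictions [9, 10].

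**New results.**

**Theorem 1.** Let $\alpha>1$ be real, and let $p>1$ not be an odd integer. For every $n\ge n_0(\alpha,p)$ there is a real radial $u_0\in C_c^\infty(\mathbb R^n)$ with $T^*<\infty$. The same holds for all radial $C_c^\infty$ data sufficiently close to $u_0$ in the norm $\|\langle x\rangle^{2\alpha/(p-1)}\,\cdot\,\|_\infty$.

**Theorem 2.** Let $\alpha=m\ge3$ be an integer, let $p>1$ be arbitrary, and let $n\ge n_0(m,p)$.

(a) There is an unbounded $U_*\in H^{2m}_{\rm loc}\cap L^{2p}_{\rm loc}(\mathbb R^n)$ with $(-\Delta)^mU_*+f(U_*)=0$. In particular, for odd $p$ the Dirichlet problem $(-\Delta)^mu+u^p=F$ in a ball has an unbounded finite-energy solution for some $F\in C_c^\infty$.

(b) There is a real radial $u_0\in C_c^\infty(\mathbb R^n)$ with $T^*<\infty$.

Thus global regularity fails at every order in Galaktionov's problem, and the condition $\alpha>1$ is sharp. I do not compute $n_0$. Odd $p$ is not covered when $\alpha=2$ or $\alpha\notin\mathbb N$.

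**Method.** We use the bound (2) of [1] for the local theory and to approximate the initial data. We analyze the kernel as $n\to\infty$ by contour integration and stationary phase. The radial kernel turns out to be an exponentially large wave packet. Integration by parts along a vector field that annihilates $f(u)$, which resembles the "invariant derivative" argument of [1], then shows that this packet responds only to the points where two zeros of $u$ are born. Each such point emits a pulse, which creates a new such point at a smaller scale.

The general picture is that of linear transient growth with nonlinear regeneration [11], arranged as a self-replicating cascade in the spirit of [12]. We also use Fourier splitting [13] and, for Theorem 2(b), topological shooting as in [14].

## 2. The kernel in high dimension

In Sections 2–5 put $N=n/2$ and write radial functions in terms of $s=|x|^2/4N$. Then $dx=\gamma_Ns^N\,ds/s$, where $\gamma_N=(4\pi N)^N/\Gamma(N)$. Set
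$$\beta=\frac{\alpha}{p-1},\quad \theta=\frac\pi{2\alpha},\quad b=\cot\theta,\quad \zeta=1-ib,\quad \nu=\zeta-\zeta^2=b^2+ib,\quad \omega=|\nu|^\alpha,$$
$$\Lambda=|\zeta|^N,\qquad d=\frac{bN^{1-\alpha}}{\alpha\omega},\qquad h^2=\frac{N^{1/2-\alpha}}{\omega},\qquad \varepsilon=\tfrac15\min(\tfrac14,\alpha-1).$$
Note that $p\beta=\alpha+\beta$ and that $\Lambda$ grows exponentially in $N$.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. A small $\delta>0$ is chosen after all other fixed parameters, and $N$ is chosen last. Constants never depend on $N$. The notation $O(N^{-\infty})$ means $O(N^{-A})$ for every $A$.

Define $G$ by
$$\mathbb GF(s,t)=\int_{-\infty}^tS(t-t')F(t')\,dt'=\iint G(t-t',s,\rho)F(\rho,t')\,dt'\frac{d\rho}\rho .$$
We mostly use the sheared times $\tau=t+ds^\alpha$ and $\tau'=t'+d\rho^\alpha$. For a target $(s,\tau)$ and a source $(\rho,\tau')$ put
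$$X=\frac{\tau-\tau'}{h^2\rho^\alpha},\qquad Y=\frac{Ns}\rho .$$

**Lemma 1.** We have $G=G_0+G_1$, where
$$G_0=\Lambda\sqrt N\,\operatorname{Re}\big[c_Ne^{-i\sqrt NX-\nu Y}g(X,Y)\big]\chi(N^{-\delta}Y),\qquad |c_N|\asymp1.$$
The function $g$ vanishes for $|X|\ge3N^{2\delta}$. For $Y\le 2N^\delta$,
$$g=e^{-qX^2}+O(N^{-5\varepsilon+C\delta}),\qquad q=q(\alpha),\quad \operatorname{Re}q>0,$$
together with all derivatives $\partial_X^i(Y\partial_Y)^j$. The operator with kernel $G_1$ satisfies
$$\sup s^\beta|\mathbb G_1F|\le \Lambda\,O(N^{-\infty})\sup\rho^{\alpha+\beta}|F|. \tag{3}$$

*Proof.* **Step 1: an exact formula.** The radial kernel of $e^{z\Delta}$ is
$$H_z=\frac{(N\rho/z)^N}{\Gamma(N)}e^{-N(s+\rho)/z}\mathcal M\Big(\frac{2N\sqrt{s\rho}}z\Big),$$
where $\mathcal M(z)$ is the mean of $e^{zx_1}$ over the unit sphere. Let $\phi_t(z)=\int_0^\infty e^{z\mu-t\mu^\alpha}d\mu$. Parseval's formula in the spectral variable $\mu=|\xi|^2$ gives
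$$G=\frac1{2\pi i}\int_{\operatorname{Re}z=1}\phi_t(z)H_z\,dz.$$

For $s\neq\rho$ we move the contour to the rays $\arg z=\pm(\pi/2-\theta)$. In the region swept out, $H_z\to0$ at $0$ and $H_z=O_N(|z|^{-N})$ at infinity. There $\phi_t=O_t(|z|^{1/(\alpha-1)})$, as one sees by rotating $\mu$ through the angle $\pm(\theta-|z|^{-\alpha'})$, where $\alpha'=\alpha/(\alpha-1)$. So the move is legitimate. Rotating $\mu$ through $\theta$ on the upper ray gives
$$G=\frac1\pi\operatorname{Re}\int_0^\infty J(r)H_{\sigma/\zeta}\frac{d\sigma}\sigma,\qquad r=\frac{\sigma\sin\theta}{t^{1/\alpha}},\qquad J(r)=r\int_0^\infty e^{i(r\mu-\mu^\alpha)}d\mu .$$

By stationary phase, with $\lambda=(\alpha-1)(r/\alpha)^{\alpha'}$,
$$J=\lambda^{1/2}e^{i\lambda}J_1(\lambda)+J_0(\lambda).$$
All $(\lambda\partial_\lambda)^jJ_0$ and $(\lambda\partial_\lambda)^jJ_1$ are bounded, and $J_0=O(r)$. The function $J_1$ vanishes for $\lambda\le1$, and at infinity it is a nonzero constant plus a symbol of order $-1$. Moreover
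$$|H_{\sigma/\zeta}|=\Lambda H_\sigma\frac{|\mathcal M(\zeta z)|}{\mathcal M(z)}\le\Lambda H_\sigma,\qquad z=\frac{2N\sqrt{s\rho}}\sigma. \tag{4}$$

**Step 2: four pieces that satisfy (3).**

(a) *The region $t\ge(s+\rho)^\alpha$.* Here it suffices that $|K_t|\le K_t(0)$ gives
$$|G|\le\frac{(N\rho)^N\Gamma(N/\alpha)}{\alpha\Gamma(N)^2t^{N/\alpha}}\le C^NN^{-N/\alpha'}(\rho^\alpha/t)^{N/\alpha}.$$

Assume now that $t\le(s+\rho)^\alpha$. The measure $H_\sigma\,d\rho/\rho$ is the law of $\rho=|x+\sqrt{2\sigma}Z|^2/4N$, with $Z$ a standard Gaussian vector. Every fixed positive or negative moment of $\rho/(s+\sigma)$ is bounded. Hence an integrand bounded by $rH_\sigma$ contributes at most
$$Cs^\beta\int_0^\infty\mathbb E\big[(s+\rho)^{\alpha-1}\rho^{-\alpha-\beta}\big]d\sigma\le C \tag{5}$$
to the operator norm in (3).

(b) *The $J_1$ term multiplied by $1-\chi(\lambda/N^2)$.* Integrate by parts $j$ times in $\log\sigma$. This gains $\lambda^{-j}$ and costs $C_j(N+|Z|^2)^j$, so (5) applies with a factor $\Lambda O(N^{-\infty})$. What remains of $J$ is $O(Nr)$.

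(c) *The event $|\rho/(s+\sigma)-1|\ge\frac14N^{\delta-1/2}$.* It has probability $O(e^{-cN^{2\delta}})$, so use Cauchy–Schwarz in (5).

(d) *The region $Y\ge N^\delta$, outside that event.* Here $z^2\ge N^{1+\delta}$, and we claim that the ratio in (4) is $O(N^{-\infty})$. Up to a constant,
$$\mathcal M(z)=\int_{-1}^1e^{zy}(1-y^2)^{N-3/2}dy.$$
In $\mathcal M(\zeta z)$ use the path $y-iN^{-1/2}(1-y^2)$. This multiplies the modulus of the algebraic factor by a bounded amount. The ratio is therefore at most $C$ times the mean of $e^{-bz(1-y^2)/\sqrt N}$ for the normalized weight $e^{zy}(1-y^2)^{N-3/2}$.

Let $l=\min(1,N/z)$. Comparison with the interval $l/2\le1-y\le l$ shows that $\{1-y^2\le l/100\}$ has mass at most $e^N50^{3/2-N}$. Off this set, $z(1-y^2)/\sqrt N\ge N^{\delta/2}/100$. This proves the claim.

**Step 3: the main piece.** Scale to $\rho=1$ and put $\sigma=1+v/\sqrt N$. By Step 2 we may insert the factor $\chi(N^{-\delta}Y)\chi(N^{-\delta}v)$. The Bessel product formula gives $\log\mathcal M(z)=z^2/4N+O(|z|^4/N^3)$ for $|z|\le N/4$. With Stirling's formula we obtain, together with derivatives,
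$$H_{\sigma/\zeta}=\zeta^N\sqrt{N/2\pi}\;e^{iNb/\sigma}e^{-v^2/2-\nu Y}\big(1+O(N^{-1/2+3\delta})\big).$$

Write $t=d\,\eta^{1-\alpha}$ and $X_0=(t-d)/h^2$. Then $\lambda=Nb\eta\sigma^{\alpha'}/\alpha'$. The phase $\Phi=\lambda+Nb/\sigma$ of the $J_1$ term satisfies
$$\Phi_v=\sqrt N\,b\,\sigma^{-2}(\eta\sigma^{\alpha'+1}-1).$$
If $|X_0|\ge N^{2\delta}$, then $|\Phi_v|\ge cN^{2\delta}(1+\eta)$, while the higher derivatives are $O(1+\eta)$. The integral is then $\Lambda O(N^{-\infty})$. So is the $J_0$ term, whose phase corresponds to $\eta=0$. Both satisfy (3), since they are supported in $s\le\rho$, $t\le(2\rho)^\alpha$.

We may thus insert $\chi(N^{-2\delta}X_0)$. Taylor's formula gives, with $c_1$ real,
$$\Phi=\text{const}-\sqrt NX_0+c_1X_0^2-\alpha'X_0v+\tfrac12b(\alpha'+1)v^2+O(N^{-1/2+6\delta}).$$
The Gaussian integral in $v$ yields the stated form in the variable $X_0$, with
$$q=\frac{\alpha'^2}{2(1-ib(\alpha'+1))}-ic_1 .$$
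Finally, $\sqrt N(X-X_0)=\omega dY^\alpha=O(N^{1-\alpha+C\delta})$, which can be absorbed into $g$. ∎

## 3. Which sources emit

Let $\kappa>0$ and $\mathcal K=\kappa\Lambda^{-1}\mathbb G_0$. From now on derivatives are taken in the coordinates $(s,\tau)$. For a fixed integer $k\ge p+10$ set
$$|F|_k=\max_{i+j\le k}s^{i+\alpha j}|\partial_s^i\partial_\tau^jF|,$$
$$Q_T=\{|\tau-T|\le s^\alpha\},\qquad \Sigma_T=\{|\tau'-T|\le4N^{2\delta}h^2\rho^\alpha\}\subset Q_T .$$
Since $s^\alpha/(h^2\rho^\alpha)=\omega N^{-1/2}Y^\alpha$, we have the following support property.

**(S)** At a target in $Q_T$, the operator $\mathcal K$ sees only sources in $\Sigma_T$ with $\rho\ge\frac12N^{1-\delta}s$. On $\Sigma_T$ we have $T-t'=(1+o(1))d\rho^\alpha$.

Each weighted derivative in $|\mathcal KF|_k$ is the real part of
$$c_N\kappa\sqrt N\iint e^{-i\sqrt NX-\nu Y}\tilde g(X,Y)\,F\,d\tau'\frac{d\rho}\rho . \tag{6}$$
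Here $\tilde g$ is supported in $|X|\le3N^{2\delta}$, $Y\le2N^\delta$, and $|\partial_X^i(Y\partial_Y)^j\tilde g|\le C_{ij}(1+Y)^{\alpha k}$.

A *cell* at $r$ is a smooth function $\psi(\rho)$ supported in $|\rho-r|\le2hr$, with $|\psi^{(j)}|\le C_j(hr)^{-j}$.

**Lemma 2 (simple zeros do not emit).** Let $\psi$ be a cell at $r$ and let $U$ be smooth. Suppose that on $\Sigma_T\cap\operatorname{supp}\psi$,
$$|U|_k\le A,\qquad |U|+|\rho U_\rho|\ge N^{-1/8}hA. \tag{7}$$
Then $|\mathcal K(\psi f(U))|_k\le C\kappa N^{1/2-(k-1)/4}r^\alpha A^p$ in $Q_T$.

*Proof.* Scale to $r=A=1$ and put $h_1=N^{-1/8}h$. Call a function *tame* if it is bounded together with its derivatives in $h_1\partial_\rho$ and $h_1^2\partial_{\tau'}$ up to order $k-1$. The amplitude $\psi e^{-\nu Y}\tilde g/\rho$ is tame. Split $f=f_1+f_2$, where $f_1(U)=f(U)\chi(U/h_1^2)$.

The function $f_2(U)$ has $k$ bounded derivatives in $h_1^2\partial_{\tau'}$, and $h_1^2\partial_{\tau'}(\sqrt NX)=-N^{1/4}\rho^{-\alpha}$. So each integration by parts in $\tau'$ gains $N^{-1/4}$.

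On the support of $f_1(U)$ we have $|U_\rho|\ge ch_1$. The vector field
$$\mathcal X=h_1^2\partial_{\tau'}-\frac{h_1U_{\tau'}}{U_\rho}\,h_1\partial_\rho$$
annihilates $f_1(U)$, and its coefficient $h_1U_{\tau'}/U_\rho$ is tame. Also
$$N^{-1/4}\mathcal X(\sqrt NX)=-\rho^{-\alpha}+\frac{\alpha h^2XU_{\tau'}}{\rho U_\rho}$$
is tame and equals $-1+o(1)$. Integrating by parts $k-1$ times with $\mathcal X$ gains $N^{-(k-1)/4}$. ∎

For a source point $e$, let $X_e,Y_e$ be the corresponding values of $X,Y$, and put
$$P_e(s,\tau)=\exp(-i\sqrt NX_e-qX_e^2-\nu Y_e),\qquad \eta_0=\min(\tfrac12,\varepsilon/\beta).$$
We say that $W$ is a *pulse from $e$ with amplitude $a\in\mathbb C$* if
$$|W-\operatorname{Re}(aP_e)|_k\le N^{-4\varepsilon}|a|\,e^{-(1-\eta_0)b^2Y_e}. \tag{8}$$

**Lemma 3 (a double zero emits a pulse).** Suppose that $p$ is not an odd integer. Let $U=U_\rho=0$ at $e=(r,\tau_*)$, and assume
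$$D=r^\alpha|U_\tau(e)|>0,\qquad \vartheta=r^2|U_{\rho\rho}(e)|/D\ge N^{-\delta}.$$
Assume also that $|U|_k\le N^\delta D$ for $|\rho-r|\le2hr$, $|\tau'-\tau_*|\le hr^\alpha$. Put $\psi=\chi((\rho-r)/hr)$.

Then $-\mathcal K(\psi f(U))$ is a pulse from $e$ in every $Q_T$ with $|T-\tau_*|\le N^\delta h^2r^\alpha$. Its amplitude is independent of $T$ and satisfies
$$|a|\asymp\kappa N^{1/2-\alpha(p+3/2)}\vartheta^{-1/2}r^\alpha D^p, \tag{9}$$
with constants depending only on $\alpha$ and $p$.

*Proof.* Normalize $r=1$, $\tau_*=0$ and $U_\tau(e)=1$. In (6) use the coordinates $z=(\rho-1)/h$ and $v=U/h^2$. On the support, $|z|\le2$ and $|\tau'|\le CN^{2\delta}h^2$. By Taylor's formula,
$$v=h^{-2}\tau'\mp\tfrac12\vartheta z^2+O(hN^{C\delta}),$$
together with $k$ derivatives in $(z,h^{-2}\tau')$. Thus $X=X_e-\Psi(z,v)$, where
$$\Psi=v\pm\tfrac12\vartheta z^2+O(hN^{C\delta})\ \text{ in }C^k,\qquad\Psi(0,0)=0.$$
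The integral in (6) vanishes unless $Y_e\le3N^\delta$. In that case it equals
$$h^{2p+3}e^{-i\sqrt NX_e-\nu Y_e}\iint f(v)e^{i\sqrt N\Psi}\mathfrak a(z,v)\,dv\,dz,$$
where $\mathfrak a(0,0)=\tilde g(X_e,Y_e)$. The $C^{k-1}$ norm of $\mathfrak a$ and the size of its support are $O(N^{C\delta})$.

Erdélyi's endpoint formula [15, §2.8] states that, for compactly supported $\varphi$,
$$\int f(v)e^{i\lambda v}\varphi(v)\,dv=2i\,\Gamma(p+1)\cos\frac{\pi p}2\;\lambda^{-p-1}\varphi(0)+O(\lambda^{-p-2}).$$
The error is controlled by $\lceil p\rceil+4$ derivatives of $\varphi$ and a power of the size of its support. The coefficient is nonzero because $p$ is not an odd integer.

Apply this formula in the variable $\Psi(z,v)-\Psi(z,0)$, and then apply stationary phase in $z$. The critical point is $O(hN^{C\delta})$, and the critical value of $\sqrt N\Psi(z,0)$ is $O(N^{1-\alpha+C\delta})$. The double integral is therefore
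$$c\,\vartheta^{-1/2}N^{-p/2-3/4}\big(\tilde g(X_e,Y_e)+O(N^{-5\varepsilon+C\delta})\big),$$
where $c\ne0$ is independent of the target and of $\tilde g$. So, up to this error, the source acts as a point mass at $e$. This gives (9), and Lemma 1 gives (8) for $Y_e\le N^\delta/2$. For larger $Y_e$, (8) holds because $e^{-\eta_0b^2Y_e}$ absorbs all powers of $N$ and $Y_e$. ∎

## 4. The data, and reduction to the kernel $G_0$

Multiplying $u$ by a constant, we may replace (1) by
$$u_t+(-\Delta)^\alpha u+\kappa\Lambda^{-1}f(u)=0,$$
where
$$\kappa=C_0N^{\alpha(p+3/2)-1/2+(p+1)\beta}(\log N)^{1-\alpha/2-\alpha p-2p\beta}. \tag{10}$$
The constant $C_0=C_0(\alpha,p)$ is fixed in Section 5. Put $M=2\beta+1$ and choose $M_1$ and $k$ so that
$$\kappa N^{p+2}\big(N^{-M_1}+h^{-1}N^{-(k-1)/4}\big)\le N^{-M}. \tag{11}$$

**The data.** Let $B_1=(\log N)^\beta$ and $D_0=3e^{\pi b}$. Let $e_1$ be the point $s=1$, $t=0$, that is, $(\rho_1,\tau_1)=(1,d)$. Take a smooth $0\le\phi\le N^C$ supported in $t<0$, within distance $N^{-2\alpha}$ of $e_1$. On its support $\sqrt NX$ varies by $O(1/N)$ wherever $G_0\neq0$. Hence
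$$W_1=\Lambda^{-1}\mathbb G_0\phi$$
is a pulse from $e_1$. Normalize $\phi$ so that its amplitude satisfies $|a_1|=D_0N^\beta$. Define
$$u_0^*=B_1e^{-s/\ell_0}+\Lambda^{-1}(\mathbb G\phi)|_{t=0},\qquad \ell_0=N^{M_1+1}.$$

Let $\mathsf j=\mathcal M(i|x||\xi|)$ be the spherical mean of $e^{ix\cdot\xi}$. Since the Bessel function of order $N-1$ is bounded by $1$,
$$|\mathsf j|\le\min\Big(1,\Big(\frac N{s|\xi|^2}\Big)^{(N-1)/2}\Big)\le\Big(\frac N{s|\xi|^2}\Big)^\beta. \tag{12}$$
Also $0\le1-\mathsf j\le s|\xi|^2$. The function $e^{-s/\ell_0}$ is the characteristic function of a Gaussian vector $\xi$ with $\mathbb E|\xi|^2=1/\ell_0$. For $0\le t\le1$ it follows that
$$|S(t)e^{-s/\ell_0}|\le C(N\ell_0/s)^\beta,\qquad |S(t)e^{-s/\ell_0}-1|\le C(1+s)/\ell_0 . \tag{13}$$

By (2), $S(t)$ is bounded in the norm $\|\langle x\rangle^{2\beta}\cdot\|_\infty$, uniformly for $t\le1$. Also $u_0^*$ is a limit of radial $C_c^\infty$ functions in this norm. Let $u_0$ be any radial $C_c^\infty$ function so close to $u_0^*$ that
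$$|S(t)(u_0-u_0^*)|\le e^{-N}s^{-\beta}\qquad(0\le t\le1).$$
**Suppose that its solution $u$ has $T^*>1$.** Theorem 1 follows once we reach a contradiction.

**Truncation.** Let $\Theta=N^{(M_1+2)\beta+3}$. For $0\le t\le1$, let $\bar u$ be $u$ truncated at the levels $\pm\Theta s^{-\beta}$. Put $\bar u=0$ at other times. Define
$$L=S(t)u_0-\kappa\Lambda^{-1}\mathbb Gf(\bar u),\qquad U=B_1+W_1-\mathcal Kf(\bar u).$$
The function $U$ is smooth for $s>0$. Lemma 1 and (13) give, for $0\le t\le1$,
$$|L|\le N^Cs^{-\beta},\qquad |L-(U-B_1)|\le\tfrac14\Theta s^{-\beta}, \tag{14}$$
$$|L-U|\le N^{-M_1}s^{-\beta}\quad\text{for } s\le4. \tag{15}$$

The next lemma shows that the behaviour of $u$ in a shrinking core around the origin does not matter. It is the only place in the proof of Theorem 1 where the defocusing sign is used.

**Lemma 4.** Let $0<T\le1$ and $T'>T$. Suppose that $|U-B_1|\le Ns^{-\beta}$ on $\{0\le t\le T,\ s^\alpha\ge T'-t\}$. Then
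$$\int_R^{2R}|u-L|(s,t)\,s^\beta\frac{ds}s\le e^{-cN}\qquad\text{for }0\le t\le T,\ R^\alpha\ge T'-t .$$

*Proof.* The function $w=u-L$ solves
$$w_t+(-\Delta)^\alpha w=-\mu,\qquad w(0)=0,\qquad \mu=\kappa\Lambda^{-1}(f(u)-f(\bar u)).$$
Put $\sigma=T'-t$. Split $w=w^\flat+w^\sharp$, where $w^\flat$ carries the frequencies $|\xi|^{2\alpha}\le N/\sigma$. Set
$$E=\tfrac12\|w^\sharp\|_2^2,\qquad \mathfrak m=\int|\mu|s^{-\beta}dx,\qquad V(\sigma)=\int_{s^\alpha\le\sigma}s^{-2\beta}dx=\frac{\gamma_N\sigma^{(N-2\beta)/\alpha}}{N-2\beta}.$$
We work on the maximal time interval on which $|w^\flat|\le s^{-\beta}$.

Where $\mu\neq0$, it has the sign of $u$, and $|u|>\Theta s^{-\beta}$. Thus $\mu w^\sharp\ge|\mu|(|u|-|L|-|w^\flat|)$. By (14) and the hypothesis, this is at least $|\mu|s^{-\beta}$ unless both $s^\alpha<\sigma$ and $|u|\le N^Cs^{-\beta}$. Therefore
$$\mu w^\sharp\ge|\mu|s^{-\beta}-\Lambda^{-1}N^Cs^{-2\beta-\alpha}\mathbf 1_{\{s^\alpha<\sigma\}}.$$
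The motion of the frequency cutoff can only decrease $E$. So, with $\eta=\Lambda^{-1}N^C$,
$$E'+\frac{2N}\sigma E+\mathfrak m\le\frac{\eta V}\sigma .$$
It follows that $(E/V)'\le(\eta-NE/V)/\sigma$, and hence
$$E\le\eta V,\qquad\int_{t'}^t\mathfrak m\le2\eta V(T'-t')\le V(T'-t'). \tag{16}$$

For $|\xi|^{2\alpha}\le N/\sigma$, Duhamel's formula, (12) and (16) give
$$|\hat w(t,\xi)|\le\Big(\frac N{|\xi|^2}\Big)^\beta e^N\int_0^te^{-(T'-t')|\xi|^{2\alpha}}\mathfrak m(t')\,dt'\le C^N\gamma_N\Gamma(1+N/\alpha)\,|\xi|^{2\beta-n}.$$
Invert the Fourier transform, using the first bound in (12) and the identity $(2\pi)^{-n}|\mathbb S^{n-1}|\gamma_N=2N^N/\Gamma(N)^2$. This gives
$$|w^\flat|\le C^N\frac{N^N\Gamma(1+N/\alpha)}{\Gamma(N)^2}s^{-\beta}\le e^{-N}s^{-\beta},$$
because $\alpha>1$. By continuity, the maximal interval is all of $[0,T]$.

Finally, (16) gives $\int_R^{2R}|w^\sharp|^2s^{2\beta}\,ds/s\le2\eta$ for $R^\alpha\ge\sigma$. ∎

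## 5. The cascade: proof of Theorem 1

Consider points $e_j=(\rho_j,\tau_j)$ and numbers $a_j\in\mathbb C$ for $1\le j\le J$, beginning with the $e_1,a_1$ above. Put
$$\ell_j=\rho_j/N,\qquad Z_j=a_jP_{e_j},\qquad I_j=\{T:|T-\tau_j|\le X_*h^2\rho_j^\alpha\}.$$
For $j\ge2$ put $\psi_j=\chi((\rho-\rho_j)/h\rho_j)$ and $W_j=-\mathcal K(\psi_jf(U))$. For $j<J$ put
$$A_j=Z_j(0,\tau_{j+1}),\qquad B_{j+1}=B_j+\operatorname{Re}A_j,\qquad y_j=\rho_{j+1}/\ell_j .$$
We call these data a *chain of length $J$* if the following two conditions hold.

**(C1)** For $j\le J$ we have $D_0\le|a_j|\ell_j^\beta\le C_1$. Moreover $W_j$ is a pulse from $e_j$ with amplitude $a_j$ in $Q_T$, for every $T\in I_j$.

**(C2)** For $j<J$ we have $I_{j+1}\subset I_j$, $U=U_s=0$ at $e_{j+1}$, and
$$1\le|A_j|\ell_j^\beta\le D_0,\qquad|\operatorname{Re}A_j|\ge\tfrac12|A_j|,\qquad|A_je^{-\nu y_j}+\bar\zeta B_j|\le N^{-\varepsilon}|B_j| .$$

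The constant $C_1=C_1(\alpha,p)\ge D_0$ is fixed below. We choose $X_*>1$ so that $C_1e^{-(X_*-1)^2\operatorname{Re}q}\le1$. A chain of length $1$ exists by construction. All estimates below are uniform in $j$ and $J$.

By induction, (C2) gives
$$y_j=(\beta b^{-2}+o(1))\log N,\qquad |B_j|\asymp(\log N/N)^\beta\ell_j^{-\beta}, \tag{17}$$
with constants independent of $C_0$ and $C_1$. Indeed, $e^{b^2y_j}\asymp|A_j/B_j|$, and then $\frac13\le|B_{j+1}|\ell_j^\beta\le2D_0$.

Let *zone $j$* be the range $\frac12\sqrt N\ell_{j+1}\le s\le2\sqrt N\ell_j$. For $j=J$, replace the lower limit by $\ell_J$.

**Lemma 5.** Given a chain of length $J$ and $T\in I_J$, we have
$$\Big|U-B_1-\sum_{j\le J}W_j\Big|_k\le N^{-M}s^{-\beta}\qquad\text{in }Q_T\cap\{s\ge\ell_J\}. \tag{18}$$
In zone $j$ of $Q_T$ we have
$$|U-B_j-\operatorname{Re}Z_j|_k\le N^{-2\varepsilon}R_j,\qquad R_j:=|B_j|+|a_j|e^{-b^2s/\ell_j}. \tag{19}$$

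*Proof.* **Step 1: at each point, (18) implies (19).** For $i<j$ we have
$$\frac s{\ell_i}+\frac{|\tau-\tau_{i+1}|}{\ell_i^\alpha}\le N^{-1/2+o(1)}.$$
So $|W_i-\operatorname{Re}A_i|_k\le CN^{-4\varepsilon}\ell_i^{-\beta}$, and these errors sum to at most $CN^{-4\varepsilon}|B_j|$.

For $i=j$, the error in (8) is at most $N^{-4\varepsilon}|a_j/B_j|^{\eta_0}R_j\le CN^{-3\varepsilon}R_j$.

For $i>j$ we have $s/\ell_i\ge\sqrt N/2$, so these pulses sum to $O(N^{-\infty})s^{-\beta}$. Since $s^{-\beta}\le CN^{3\beta/2}|B_j|$, both they and the remainder in (18) are admissible.

**Step 2: downward induction on $s$.** Since $T=(1+o(1))d$, property (S) shows that only sources with $\rho\le2$ contribute. Hence
$$U=B_1,\quad W_j=0\qquad\text{in }Q_T\cap\{s\ge5N^{\delta-1}\}. \tag{20}$$
So (18) holds for $s\ge1$. Assume that it holds for $s\ge s_0$, where $\ell_J\le s_0\le1$. We prove it for $s\ge\max(s_0/2,\ell_J)$.

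By the assumption, $|U-B_1|_k\le Cs^{-\beta}$ in $Q_T\cap\{s\ge s_0\}$. So Lemma 4 applies with $T'=T+s_0^\alpha$. By (S), it covers every contributing source. At such a source, (15) gives
$$|f(\bar u)-f(U)|\le C\Theta^{p-1}\rho^{-\alpha}|u-L|+CN^{p-1-M_1}\rho^{-\alpha-\beta}.$$
Insert this in (6), sum over dyadic intervals of $\rho\ge s$, and use (11). We obtain
$$\big|\mathcal K\big(f(\bar u)-\mathbf 1_{t'>0}f(U)\big)\big|_k\le CN^{-M-1}s^{-\beta}.$$

Now write $1=\psi_1+\sum_{j=2}^J\psi_j+\sum\psi$, where $\psi_1=1-\chi(4\rho)$. The last sum consists of cells, $O(1/h)$ in each dyadic interval, which vanish for $\rho>1/2$ and for $|\rho-\rho_j|<h\rho_j$.

The terms $\psi_j$ with $j\ge2$ give $W_j$. On the support of $\psi_1$, the function $f(U)$ is constant by (20). At fixed $t'$, take $X$ as the variable in place of $\rho$ and integrate by parts. This shows that the $\psi_1$ term is $O(N^{-\infty})s^{-\beta}$.

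On $\Sigma_T\cap\{\rho\le1/2\}$ we have $t'>0$. By Lemma 2 and (11), it remains to verify (7) on each contributing cell $\psi$, with $A=\sup|U|_k\le Nr^{-\beta}$.

**Step 3: verification of (7).** For cells that meet $\rho\ge\sqrt N\ell_1$, (7) follows from (20). Every other contributing cell lies in a zone $j<J$ and in $\rho\geq s_0$, so (19) is available there. If the cell lies in $\rho\ge\ell_j\log^2N$, then $|U-B_j|_k=o(|B_j|)$, and (7) holds.

Otherwise $|\tau'-\tau_{j+1}|\le N^{3\delta}h^2\ell_j^\alpha$. Writing $\xi=(\rho-\rho_{j+1})/\ell_j$, we have for all such $\tau'$
$$Z_j=(1+o(1))A_je^{-\nu\rho/\ell_j}=-(1+o(1))\bar\zeta B_je^{-\nu\xi}.$$
The quantity $R_j\asymp|B_j|+|Z_j|$ is constant on the cell up to a factor $1+o(1)$, and $A\le(\log N)^CR_j$. Fix a small $c_0>0$. There are three cases.

- *Case $\rho\le c_0\ell_j$.* Then $|U|\ge|A_j|/4\ge cR_j$.

- *Case $\rho\ge c_0\ell_j$ and $|\xi|\ge c_0$.* The real-linear map $Z\mapsto(\operatorname{Re}Z,\operatorname{Re}\nu Z)$ is invertible and sends $\bar\zeta$ to $(1,0)$. Hence
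$$|U|+|\rho U_\rho|\ge c|Z_j+\bar\zeta B_j|-o(R_j)\ge c'R_j .$$

- *Case $|\xi|\le c_0$.* Since $\operatorname{Re}(\nu^2\bar\zeta)=-|\nu|^2$, we have $|U_{\rho\rho}|\ge c|B_j|\ell_j^{-2}$ throughout this range. Also $U_\rho(e_{j+1})=0$, and $|\rho-\rho_{j+1}|\ge h\rho_{j+1}$ on the cell. Hence
$$|\rho U_\rho|\ge(ch-N^{4\delta}h^2)|B_j|\ge c'hR_j .$$

In each case (7) follows. ∎

**Lemma 6.** For suitable $C_0$ and $C_1$, every chain of length $J$ extends to a chain of length $J+1$.

*Proof.* Write $\ell=\ell_J$ and $B=B_J$. The number $A^\circ=-\bar\zeta Be^{\nu y}$ is real for $y$ in an arithmetic progression of step $\pi/b$. Choose such a $y$ with $2\le|A^\circ|\ell^\beta<2e^{\pi b}$. By (17), $y=(\beta b^{-2}+o(1))\log N$.

As $X_{e_J}$ runs from $0$ to $X_*-1$, the quantity $|Z_J(0,\tau)|\ell^\beta$ decreases from at least $D_0$ to at most $1$. The argument of $Z_J(0,\tau)$ makes a full turn while $X_{e_J}$ changes by $O(N^{-1/2})$. So there is a time $\tau^\circ$, at which $|X_{e_J}|\le X_*-\frac12$, such that
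$$Z_J(0,\tau^\circ)=(1+O(N^{-1/2}))A^\circ .$$

Put $\xi=s/\ell-y$ and $\sigma=(\tau-\tau^\circ)/\ell^\alpha$. By (19) with $T=\tau^\circ$,
$$U/B=1-\operatorname{Re}\big(\bar\zeta e^{-\nu\xi-i\omega\sigma}\big)+O(N^{-2\varepsilon})\qquad\text{in }C^k(|\xi|,|\sigma|\le1).$$
At the origin, the explicit function and its $\xi$-derivative vanish. Its $\sigma$-derivative there is $-\omega b$, and its second $\xi$-derivative is $|\nu|^2$.

By the inverse function theorem, $U=U_s=0$ at a point $e_{J+1}$ with $(\xi,\sigma)=O(N^{-2\varepsilon})$. This point satisfies (C2). The inclusion $I_{J+1}\subset I_J$ holds because $I_{J+1}$ lies within distance $\ell^\alpha$ of $\tau^\circ$.

Lemma 3 applies at $e_{J+1}$ with $r=y_J\ell$, $D\asymp y_J^\alpha|B|$ and $\vartheta\asymp y_J^{2-\alpha}$. By (9), (10) and (17), the resulting amplitude satisfies
$$|a_{J+1}|\ell_{J+1}^\beta\asymp\kappa N^{1/2-\alpha(p+3/2)-(p+1)\beta}(\log N)^{\alpha/2-1+\alpha p+2p\beta}=C_0 .$$
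The implied constants depend only on $\alpha$ and $p$. Choose $C_0$ so that the lower bound is $D_0$, and let $C_1$ be the resulting upper bound. Then (C1) holds. ∎

**End of the proof of Theorem 1.** Lemma 6 produces an infinite chain. Let $T\in\bigcap_jI_j$, so that $0<T<1$, and put $R=c_0\ell_j/2$. By (19), as in the first case of Step 3, we have $|U|\ge\ell_j^{-\beta}/4$ at time $t=T$ for $R\le s\le2R$.

Lemma 4 with $T'=T+R^\alpha$, together with (15), now gives $\|u(T)\|_\infty\ge c\ell_j^{-\beta}$ for every $j$. Since $\ell_j\to0$, this contradicts $T^*>1$. ∎

## 6. Proof of Theorem 2

The notation of Sections 2–5 is no longer in force. Put $\gamma=2m/(p-1)$, and take $n$ large. In particular, $n>2\gamma+4m$.

### 6.1 A singular steady state

Away from the origin,
$$(-\Delta)^m|x|^{-\gamma-i\omega}=P(\omega)|x|^{-\gamma-2m-i\omega},\qquad P(\omega)=\prod_{j=0}^{m-1}(\gamma+2j+i\omega)(n-2-\gamma-2j-i\omega).$$
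Let $I=[n/10,mn]$. As $n\to\infty$, uniformly for $\omega\in I$ and $k\ge1$,
$$\Big|\frac{P(\omega)}{P(k\omega)}\Big|\le\frac{1+o(1)}{k^m},\qquad \arg P(\omega)=m\Big(\frac\pi2-\arctan\frac\omega n\Big)+o(1).$$
Since $m\ge3$, this continuous branch of the argument exceeds $4\pi/3$ at the left end of $I$. It is less than $2\pi/3$ at the right end.

Let $\mathcal C$ be the closed convex set of continuous real $2\pi$-periodic functions $e$ that contain only odd harmonics of order at least $3$ and satisfy $\|e\|_\infty\le1/10$. For $e\in\mathcal C$ put $v=\cos\sigma+e$, and write
$$f(v)=\operatorname{Re}\sum_{k\ge1,\ k\text{ odd}}g_ke^{ik\sigma}.$$
With normalized measure, $\int|v|^{p+1}\big/\int|v|^p\ge\|v\|_{p+1}\ge\|v\|_2\ge2^{-1/2}$. Hence
$$\operatorname{Re}g_1=2\int f(v)(v-e)\ge0.6\cdot2\int|v|^p\ge0.6\,|g_k|\qquad\text{for all }k .$$
In particular, $|\arg g_1|<\pi/3$. Define
$$\tilde e=\operatorname{Re}\sum_{k\ge3}\frac{P(\omega)g_k}{P(k\omega)g_1}e^{ik\sigma},$$
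and let $\tilde\omega$ be the point of $I$ nearest to $\omega+\arg P(\omega)-\arg g_1-\pi$.

Since $\sum_{k\ge3,\ k\text{ odd}}k^{-3}<0.052$, the map $(e,\omega)\mapsto(\tilde e,\tilde\omega)$ is a continuous compact self-map of $\mathcal C\times I$. By Schauder's theorem it has a fixed point. The increment of $\omega$ points strictly inward at both ends of $I$, so it vanishes at the fixed point.

Thus $P(\omega)/g_1=-c$ for some $c>0$, and the Fourier coefficients of $v$ satisfy $P(k\omega)v_k=-cg_k$ for all $k$. It follows that $v\in C^{2m}$ and that
$$U_*(x)=c^{1/(p-1)}|x|^{-\gamma}v(-\omega\log|x|)$$
solves the stationary equation for $x\ne0$.

We have $|\nabla^jU_*|\le C|x|^{-\gamma-j}$ for $j\le2m$. So $U_*\in H^{2m}_{\rm loc}\cap L^{2p}_{\rm loc}$, and the equation holds on $\mathbb R^n$. For odd $p$, $U_*$ is smooth away from $0$, and multiplying it by a cutoff gives the Dirichlet example. This proves (a).

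### 6.2 Blow-up from smooth data

Constants may now depend on $n$. Suppose that all radial $C_c^\infty$ data have global solutions. Put
$$\lambda=e^{-2\pi/\omega},\qquad t_0=1-\lambda^{2m},\qquad RF(x)=\lambda^\gamma F(\lambda x).$$
Then $RU_*=U_*$. Let $H$ and $H'$ be the radial $L^2$ spaces with weights $e^{-\langle x\rangle}$ and $e^{-\langle x/\lambda\rangle}$. The map $R:H'\to H$ is bounded.

Let $\mathcal D$ be the set of radial data in $L^1\cap C_0$ with global solutions. By scaling invariance,
$$\mathcal N(u_0-U_*)=Ru(t_0)-U_*$$
defines a self-map of $\mathcal D-U_*$.

Let $w$ be the difference of two solutions, one of which may be $U_*$. Each derivative of the weight is bounded by a multiple of the weight, and $(f(a)-f(b))(a-b)\ge c|a-b|^{p+1}$. Gårding's and Gronwall's inequalities therefore give
$$\sup_{t\le1}\|w(t)\|_H^2+\int_0^1\!\!\int\big(|\nabla^mw|^2+|w|^{p+1}\big)e^{-\langle x\rangle}\le C\|w(0)\|_H^2, \tag{21}$$
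$$\|w(t_0)\|_{H'}\le e^{C(t_0-t)}\|w(t)\|_{H'}\qquad(t\le t_0). \tag{22}$$
In particular, $\mathcal N$ is Lipschitz in $H$.

The potential $V=f'(U_*)$ satisfies $0\le V\le C|x|^{-2m}$. By Rellich's inequality and Lions' theorem, the equation $z_t+(-\Delta)^mz+Vz=0$ is well posed in $H$. Its solutions satisfy (22) and the quadratic part of (21). Define $\mathcal Az(0)=Rz(t_0)$.

**Lemma 7.** The operator $\mathcal A$ is compact on $H$, and $\|\mathcal Nw-\mathcal Aw\|_H=o(\|w\|_H)$ as $w\to0$.

*Proof.* Take solutions $U_*+w_l$ with $\epsilon_l=\|w_l(0)\|_H\to0$, and put $z_l=w_l/\epsilon_l$. Pass to a subsequence along which $z_l(0)\rightharpoonup z_0$. For every $\eta>0$,
$$|f(U_*+w)-f(U_*)-Vw|\le\eta V|w|+C_\eta|w|^p .$$
By (21), $Vz_l$ is bounded in $L^1_{\rm loc}$, and $|w_l|^p/\epsilon_l=O(\epsilon_l^{(p-1)/(p+1)})$ in $L^1_{\rm loc}$. So $z_l$ solves the linear equation up to an error that tends to $0$ in $L^1_{\rm loc}([0,1]\times\mathbb R^n)$.

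Hence $z_l$ converges to the linear solution $z$ with datum $z_0$, weakly at each time. By the Aubin–Lions–Simon lemma and the faster decay of the weight of $H'$, it also converges strongly in $L^2(0,1;H')$. Along a subsequence, $z_l(t)\to z(t)$ in $H'$ for almost every $t$.

Apply (22) at such times and let $t\uparrow t_0$. This gives $\limsup\|z_l(t_0)\|_{H'}\le\|z(t_0)\|_{H'}$. Therefore $Rz_l(t_0)\to\mathcal Az_0$ strongly in $H$.

The same argument for linear solutions shows that $\mathcal A$ is compact. So also $\mathcal Az_l(0)\to\mathcal Az_0$, and the lemma follows. ∎

Choose $r\in(0,1)$ such that $\mathcal A$ has no spectrum of modulus $r$. Let $\Pi$ be the spectral projection onto the finite-dimensional space $E$ that corresponds to moduli greater than $r$. There are $\eta>0$ and an equivalent norm with $\|w\|=\max(\|\Pi w\|,\|(1-\Pi)w\|)$ such that
$$\|\mathcal Aw\|\ge(r+2\eta)\|w\|\ \text{ on }E,\qquad\|\mathcal Aw\|\le(r-2\eta)\|w\|\ \text{ on }\ker\Pi .$$
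By Lemma 7, there is $\epsilon>0$ such that $\|\mathcal Nw-\mathcal Aw\|\le\eta\|w\|$ for $\|w\|\le\epsilon$.

Radial $C_c^\infty$ functions are dense in $H$. So there is a linear map $\iota:E\to C_c^\infty$ with $\Pi\iota=\mathrm{id}$ and $\|(1-\Pi)\iota\|\le1/4$. There is also $w^*\in C_c^\infty-U_*$ with $\|w^*\|\le\epsilon/2$. For $y\in E$ define
$$w_0(y)=w^*+\iota(\epsilon y-\Pi w^*),\qquad w_k=\mathcal N^kw_0,\qquad Y_k=\frac{\Pi w_k}{\epsilon r^k},$$
and let $O_k=\{y:\|Y_i(y)\|<1\text{ for all }i\le k\}$. Note that $Y_0(y)=y$.

By induction, $\|w_i\|\le\epsilon r^i$ on $\overline{O_k}$ for all $i\le k$. On this set, $\|Y_i\|=1$ implies $\|Y_{i+1}\|>1$. Hence $\|Y_k\|=1$ on $\partial O_k$, and there the segment from $Y_{k+1}$ to $r^{-1}\mathcal AY_k$ avoids $0$. Homotopy invariance and excision give
$$\deg(Y_{k+1},O_{k+1},0)=\pm\deg(Y_k,O_k,0)=\pm1 .$$
So the nested compact sets $\overline{O_k}$ are nonempty and have a common point. (If $E=\{0\}$, take $y=0$.)

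At this point $w_k\to0$ in $H$. The solution with datum $u_0=U_*+w_0\in C_c^\infty$ therefore satisfies
$$R^ku(1-\lambda^{2mk})=U_*+w_k\longrightarrow U_*\ne0\quad\text{in }H.$$
But $u$ is bounded on $\mathbb R^n\times[0,1]$, so the left side is uniformly $O(\lambda^{\gamma k})$. This contradiction proves (b). ∎

## References

1. C. Miao, B. Yuan, B. Zhang, *Well-posedness of the Cauchy problem for the fractional power dissipative equations*, Nonlinear Anal. 68 (2008).
2. V. A. Galaktionov, *On blow-up "twistors" for the Navier–Stokes equations in $\mathbb R^3$: a view from reaction-diffusion theory*, arXiv:0901.4286.
3. M. Chaves, V. A. Galaktionov, *$L^\infty$ and decay estimates in higher-order semilinear diffusion–absorption equations*, J. Math. Anal. Appl. 341 (2008).
4. H.-Ch. Grunau, W. von Wahl, *Regularity of weak solutions of semilinear parabolic systems of arbitrary order*, J. Anal. Math. 62 (1994).
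5. A. Kostianko, C. Sun, S. Zelik, *Reaction-diffusion systems with supercritical nonlinearities revisited*, arXiv:2006.05246.
6. F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, *On blow up for the energy super critical defocusing nonlinear Schrödinger equations*, Invent. Math. 227 (2022).
7. F. Shao, D. Wei, Z. Zhang, *On blow-up for the supercritical defocusing nonlinear scalar wave equation*, arXiv:2610.19757.
8. F. Tomi, *Über elliptische Differentialgleichungen 4. Ordnung mit einer starken Nichtlinearität*, Nachr. Akad. Wiss. Göttingen (1976).
9. H.-Ch. Grunau, G. Sweers, *Classical solutions for some higher order semilinear elliptic equations under weak growth conditions*, Nonlinear Anal. 28 (1997).
10. I. Schnieders, G. Sweers, *Classical solutions up to the boundary to some higher order semilinear Dirichlet problems*, Nonlinear Anal. 207 (2021).
11. L. N. Trefethen, A. E. Trefethen, S. C. Reddy, T. A. Driscoll, *Hydrodynamic stability without eigenvalues*, Science 261 (1993).
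12. T. Tao, *Finite time blowup for an averaged three-dimensional Navier–Stokes equation*, J. Amer. Math. Soc. 29 (2016).
13. M. E. Schonbek, *$L^2$ decay for weak solutions of the Navier–Stokes equations*, Arch. Rational Mech. Anal. 88 (1985).
14. J. Bricmont, A. Kupiainen, *Universality in blow-up for nonlinear heat equations*, Nonlinearity 7 (1994).
15. A. Erdélyi, *Asymptotic Expansions*, Dover, 1956.
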